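\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\nn}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\vv}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{\bf A Short Proof of Probability Distance Estimates Between Singular Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Ren and Wang bounded the Wasserstein distance $\W_k$, and the distance $\W_\psi$ attached to a concave function $\psi$, between two diffusions with singular coefficients. We give a short proof of these bounds from one a priori estimate for parabolic equations with bounded coefficients. Heat kernel bounds for the diffusions, the Bismut formula, maximal functions and the stochastic Gronwall lemma are not used. The original statement needs two corrections: one in the range of an exponent, and one in the localized norm when the drift has an unbounded Lipschitz part. We prove the corrected statement, and show by counterexamples that it fails if either correction is dropped.
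\end{abstract}

\section{Introduction}

Fix $T>0$. Let $a:[0,T]\times\R^d\to\R^d\otimes\R^d$ and $b:[0,T]\times\R^d\to\R^d$ be measurable, with $a$ symmetric and positive definite. Write $A:B={\rm tr}(AB^*)$ and $\sigma=\sqrt{2a}$. The operator
$$L_t^{a,b}:=a(t,\cdot):\nn^2+b(t,\cdot)\cdot\nn$$
is the generator of the SDE
\begin{equation}\label{SDE}
\mathrm dX_r=b(r,X_r)\dd r+\sigma(r,X_r)\dd W_r,\qquad r\in[s,T],
\end{equation}
where $W$ is a Brownian motion in $\R^d$. Take two pairs $(a_j,b_j)$, $j=1,2$, for which \eqref{SDE} is well-posed. For $\gamma$ in the set $\mathscr P$ of probability measures on $\R^d$, let $P_{s,t}^{j,\gamma}$ be the law at time $t$ of the $j$-th diffusion started with law $\gamma$ at time $s$. The problem is to compare $P_{s,t}^{1,\gamma}$ with $P_{s,t}^{2,\tilde\gamma}$.

Ren and Wang \cite{RW} did this in relative entropy for Dini continuous drifts. Pathwise stability estimates for singular drifts can be found in \cite{GL}, and estimates on the laws in terms of derivative bounds for a reference semigroup in \cite{HWX}. Our subject is the main theorem of Huang, Ren and Wang \cite[Theorem 1.1]{HRW}, on which they base their study of singular McKean--Vlasov SDEs with distribution dependent noise.

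Let $\mathscr A$ consist of the nondecreasing concave functions $\psi:[0,\infty)\to[0,\infty)$ that are positive on $(0,\infty)$. For $\psi\in\mathscr A$ and $k\ge1$, put
$$[f]_\psi:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\psi(|x-y|)},\qquad
\W_\psi(\mu,\nu):=\sup_{[f]_\psi\le1}|\mu(f)-\nu(f)|,$$
$$\W_k(\mu,\nu):=\inf_\pi\Big(\int|x-y|^k\,\pi(\mathrm dx,\mathrm dy)\Big)^{1/k}.$$
Here $\pi$ runs over the couplings of $\mu$ and $\nu$, and $f$ over bounded Borel functions. By truncation, allowing all integrable $f$ gives the same supremum. The choices $\psi(r)=r$ and $\psi\equiv2$ give $\W_1$ and the total variation distance.

Singularities are measured in the localized norms of \cite{XXZZ},
\begin{equation}\label{loc}
\|f\|_{\tilde L^p_q(s,t)}:=\sup_{z\in\R^d}\Big(\int_s^t\|f_r\|_{L^p(B(z,1))}^q\dd r\Big)^{1/q},
\end{equation}
where $f_r=f(r,\cdot)$ and $B(z,\rho)$ is the ball with centre $z$ and radius $\rho$. Set
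$$\mathscr K:=\Big\{(p,q)\in(2,\infty)^2:\ \frac dp+\frac2q<1\Big\},$$
$\|f\|_{r,\infty}:=\|f_r\|_\infty$ and $(\dv a)^i:=\sum_j\pp_ja^{ij}$. The assumption of \cite{HRW} involves constants $\alpha\in(0,1]$, $K>1$ and pairs $(p_i,q_i)\in\mathscr K$, $0\le i\le l$.

\begin{enumerate}
\item[$(A^{a,b})$]
(1) We have $\|a\|_\infty\vee\|a^{-1}\|_\infty\le K$ and $|a(t,x)-a(t,y)|\le K|x-y|^\alpha$. Also $|\nn a|\le\sum_{i=1}^lf_i$, where $f_i\ge1$ and $\sum_{i=1}^l\|f_i\|_{\tilde L^{p_i}_{q_i}(0,T)}\le K$.

(2) We have $b=b^{(0)}+b^{(1)}$, where
$$\sup_{t\le T}|b^{(1)}(t,0)|+\|\nn b^{(1)}\|_\infty+\|b^{(0)}\|_{\tilde L^{p_0}_{q_0}(0,T)}\le K.$$
\end{enumerate}
The well-posedness of \eqref{SDE} presupposed above holds under $(A^{a,b})$, see \cite[Theorem 2.1]{Ren}. We add the following proviso.
\begin{enumerate}
\item[$(H)$] One of these two conditions is satisfied by both pairs $(a_j,b_j)$.

$(H_1)$ $\|b^{(1)}\|_\infty\le K$.

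$(H_2)$ The bounds on $f_i$ and $b^{(0)}$ in $(A^{a,b})$ hold with the supremum in \eqref{loc} placed inside the time integral.
\end{enumerate}
For instance, $(H_2)$ is automatic when $f_i$ and $b^{(0)}$ do not depend on time. Define $m_*\in(1,2)$ by
$$1-\frac1{m_*}=\max_{0\le i\le l}\frac{p_i}{q_i(p_i-d)}.$$

\begin{thm}\label{T1}
Let $(a_1,b_1)$ and $(a_2,b_2)$ satisfy $(A^{a,b})$ and $(H)$. Let $m\in(m_*,2)$, $k\ge1$ and $\psi\in\mathscr A$, and write $\omega(r):=\psi(\sqrt r)/\sqrt r$. For all $\gamma,\tilde\gamma\in\mathscr P$ and $0\le s<t\le T$,
\begin{equation}\label{PS1}
\begin{split}
\W_\psi(P_{s,t}^{1,\gamma},P_{s,t}^{2,\tilde\gamma})
&\le c\,\omega(t-s)\W_1(\gamma,\tilde\gamma)
+c\int_s^t\frac{\omega(t-r)\|a_1-a_2\|_{r,\infty}}{\sqrt{r-s}}\dd r\\
&\quad+c\Big(\int_s^t\big(\omega(t-r)\|a_1-a_2\|_{r,\infty}\big)^m\dd r\Big)^{1/m}\\
&\quad+c\int_s^t\omega(t-r)\big\{\|b_1-b_2\|_{r,\infty}+\|\dv(a_1-a_2)\|_{r,\infty}\big\}\dd r
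\end{split}
\end{equation}
and
\begin{equation}\label{PS2}
\begin{split}
\W_k(P_{s,t}^{1,\gamma},P_{s,t}^{2,\tilde\gamma})\le C\Big[\W_k(\gamma,\tilde\gamma)&+\int_s^t\|b_1-b_2\|_{r,\infty}\dd r\\
&+\Big(\int_s^t\|a_1-a_2\|_{r,\infty}^2\dd r\Big)^{1/2}\Big].
\end{split}
\end{equation}
Apart from $K,d,T$ and $(p_i,q_i)_{0\le i\le l}$, the constant $c$ depends only on $m$, and $C$ only on $k$.
\end{thm}

In \cite{HRW} the same inequalities are asserted without $(H)$, and for $m\in(m_0,2)$, where
$$1-\frac1{m_0}=\frac1{p_0}\vee\Big(\frac d{2p_0}+\frac1{q_0}\Big).$$
In that literal form the statement is false, as the next result shows.

\begin{thm}\label{T2}
\begin{enumerate}
\item[$(1)$] Let $m>1$ satisfy $1-\frac1m<\frac{p_i}{q_i(p_i-d)}$ for some $i\ge1$. There is a family of coefficients with $b_1=b_2=0$, satisfying $(A^{a,b})$ and $(H)$ with fixed constants, on which \eqref{PS1} holds with no common constant $c$.
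\item[$(2)$] Let $d=1$. There is a family of coefficients with $a_1=a_2=1$ and $b_1=b_2$, satisfying $(A^{a,b})$ with fixed constants, on which neither \eqref{PS1} nor \eqref{PS2} holds with a common constant, whatever $m$ and $k$ are.
\end{enumerate}
\end{thm}

\begin{rem}
For $(p,q)\in\mathscr K$ we have $\frac p{q(p-d)}<\frac d{2p}+\frac1q$. So if $m_0<m_*$, the maximum defining $m_*$ is attained at some $i\ge1$, and \eqref{PS1} fails for $m\in(m_0,m_*)$. Thus, under $(H)$, Theorem \ref{T1} gives the whole range $(m_0,2)$ for every choice of exponents for which that range is valid. If $(p_0,q_0)$ maximizes $d/p_i+2/q_i$, it gives a strictly larger range. The applications in \cite{HRW} need only one value $m<2$, so the change of range is harmless there.

The first defect arises in \cite[Lemma 2.3]{HRW}. It applies \cite[Theorem 1.2(iv)]{MPZ} to a H\"older continuous $\sigma$, whereas that result requires $\nn\sigma$ to be H\"older continuous. The second arises because an unbounded drift carries the process through the fixed balls of \eqref{loc} at unbounded speed.
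\end{rem}

\begin{rem}
The proof rests on two differentiations. Differentiating the SDE along the segment from $(a_1,b_1)$ to $(a_2,b_2)$ reduces \eqref{PS2} to a moment bound for a linear equation. The same bound yields the gradient estimate for the semigroup. Differentiating the Kolmogorov equation in space then replaces the estimate on the gradient of the heat kernel. The only input beyond classical tools is the a priori estimate \eqref{MR} of Dong and Kim, in which all coefficients are bounded.

Several ideas are borrowed. The Duhamel formula with an integration by parts, in step (a) below, follows \cite{HRW}. The Lipschitz drift is removed by its flow as in \cite{ZY}. Lemma \ref{L2} is the familiar Krylov--Khasminskii--Girsanov argument, cf.\ \cite{KR}. Lemma \ref{L3} uses the derivative of Zvonkin's transform \cite{Zv}, with an exponential weight as in \cite{FF}. Lemma \ref{L4} adapts the semigroup proof of local Poincar\'e inequalities \cite[Section 4.7]{BGL}. Lemma \ref{L5} is a variant of the It\^o--Tanaka trick of \cite{FGP}.
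\end{rem}

\section{Proof of Theorem \ref{T1}}

We first state the a priori estimate. For $0\le s<t\le T$, $p,q\in(1,\infty)$ and $0\le\beta<1/q$, let
$$\|h\|_{L^p_{q,\beta}}:=\Big(\int_s^t(r-s)^{-\beta q}\|h_r\|_{L^p(\R^d)}^q\dd r\Big)^{1/q}.$$
Let $\bar L=\bar a:\nn^2+\bar b\cdot\nn+\bar c$ for $r\in[s,t]$, and $\bar L=\Delta$ at other times. Suppose that $\bar a$ is symmetric and positive definite, and that $\bar a,\bar a^{-1},\bar b,\bar c$ are bounded by $N$. Suppose also that, for some $\vv>0$, the average of $|\bar a(r,x)-\bar a(r,y)|$ over each set $[r_0,r_0+\rho^2]\times B(z,\rho)^2$ with $\rho\le1$ is at most $N\rho^\vv$. If $v,\nn v,\nn^2v,\pp_rv\in L^\infty([s,t];L^p)$ and $v_t=0$, then
\begin{equation}\label{MR}
\big\||\pp_rv|+|v|+|\nn v|+|\nn^2v|\big\|_{L^p_{q,\beta}}\le C\|(\pp_r+\bar L)v\|_{L^p_{q,\beta}},
\end{equation}
where $C=C(d,T,N,\vv,p,q,\beta)$. This is the whole space estimate of \cite[Section 5]{DK} for the Muckenhoupt weight $|r-s|^{-\beta q}$. Up to time reversal, it is stated there on $\R^{d+1}$ for $\pp_r+\bar L-\lambda$ with $\lambda$ large. One applies it to $\e^{\lambda r}v$, with $v_r:=0$ for $r>t$ and $v_r:=\e^{(s-r)\Delta}v_s$ for $r<s$.

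Call a measurable function of $(r,x)$ \emph{smooth} if it is bounded and has bounded derivatives in $x$ of every order. Call $(a,b)$ \emph{regular} if it satisfies $(A^{a,b})$, the functions $a,b^{(0)},b^{(1)}$ are smooth, $\|\nn^2b^{(1)}\|_\infty\le K$, and either $b^{(1)}=0$ or $(H_2)$ holds. In the five lemmas below, $(a,b)$ is regular. Constants $C$ depend only on $K,d,T$ and the exponents involved.

Let $X$ solve \eqref{SDE} with $X_s=x$, and let $L$ and $P_{s,t}$ be its generator and semigroup. Write $X^\circ,L^\circ,P^\circ_{s,t}$ for the same objects for the regular pair $(a,b^{(1)})$. Since the coefficients are smooth, solutions may be differentiated in the initial point and in parameters \cite{Ku}. For smooth $f$ and $F$, the function $w_r=P_{r,t}f+\int_r^tP_{r,r'}F_{r'}\dd r'$ is smooth and solves $(\pp_r+L)w=-F$, $w_t=f$.

Let $\Phi_r$ be the flow of $b^{(1)}$, with $\Phi_0={\rm id}$. The first two derivatives of $\Phi_r$ and $\Phi_r^{-1}$ are bounded by $C$. We localize along this flow:
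$$\|h\|_{p,q,\beta}:=\big\|(r-s)^{-\beta}h_r\circ\Phi_r\big\|_{\tilde L^p_q(s,t)}.$$
With $f_0:=1+|b^{(0)}|$ we have
\begin{equation}\label{fi}
\|f_i\|_{p_i,q_i,0}\le C,\qquad 0\le i\le l.
\end{equation}
Indeed, either $\Phi_r={\rm id}$, or $(H_2)$ holds and we cover $\Phi_r(B(z,1))$ by $C$ unit balls. This is the only purpose of $(H)$.

\begin{lem}\label{L1}
Let $p,q\in(1,\infty)$ and $0\le\beta<1/q$. If $w,F$ are smooth, $(\pp_r+L^\circ)w=-F$ on $[s,t]$ and $w_t=0$, then
\begin{equation}\label{w2}
\big\||\nn w|+|\nn^2w|\big\|_{p,q,\beta}\le C\|F\|_{p,q,\beta}.
\end{equation}
If moreover $j\in\{0,1\}$ and $\delta:=1+\beta-\frac j2-\frac d{2p}-\frac1q>0$, then
\begin{equation}\label{w0}
\|\nn^jw_s\|_\infty\le C(t-s)^\delta\|F\|_{p,q,\beta}.
\end{equation}
\end{lem}

\begin{proof}
Fix $z\in\R^d$. Put $\eta(x)=\exp(-\sqrt{1+|x-z|^2})$ and $v_r=\eta\cdot(w_r\circ\Phi_r)$. Since $|\nn\eta|+|\nn^2\eta|\le C\eta$, the chain rule gives
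$$(\pp_r+\bar L)v=-\eta\cdot(F\circ\Phi),\qquad \bar a=(\nn\Phi)^{-1}(a\circ\Phi)\big((\nn\Phi)^{-1}\big)^*,$$
with $|\bar b|+|\bar c|\le C$. We have $|\nn\bar a|\le C\sum_{i=0}^lf_i\circ\Phi$. By the Poincar\'e inequality and \eqref{fi}, the mean oscillation of $\bar a$ at scale $\rho\le1$ is at most $C\sum_i\rho^{1-d/p_i-2/q_i}$. So \eqref{MR} applies. Summing over a covering of $\R^d$ by unit balls, we see that its right side is at most $C\|F\|_{p,q,\beta}$. Restricting its left side to $B(z,1)$ gives \eqref{w2}.

Next, $v_s=-\int_s^t\e^{(r-s)\Delta}(\pp_r+\Delta)v_r\dd r$. H\"older's inequality and \eqref{MR} give
$$|\nn^jv_s(z)|\le C\int_s^t(r-s)^{-\frac j2-\frac d{2p}}\|(\pp_r+\Delta)v_r\|_{L^p}\dd r\le C(t-s)^\delta\|F\|_{p,q,\beta}.$$
Since $\eta(z)=\e^{-1}$, $\nn\eta(z)=0$ and $z$ is arbitrary, \eqref{w0} follows.
\end{proof}

This yields the estimates of Krylov and Khasminskii.

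\begin{lem}\label{L2}
Let $h\ge0$ be a Borel function on $[s,t]\times\R^d$.
\begin{enumerate}
\item[$(1)$] If $p,q\in(1,\infty)$, $0\le\beta<\frac1q$ and $\frac d{2p}+\frac1q<1+\beta$, then
$$\E\int_s^th_r(X_r)\dd r\le C\|h\|_{p,q,\beta}.$$
\item[$(2)$] If $(p,q)\in\mathscr K$ and $\|h\|_{p,q,0}\le N$, then $\E\exp\int_s^th_r^2(X_r)\dd r\le C(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with $X^\circ$. For smooth $h$, estimate \eqref{w0} with $F=h$ and $j=0$ reads
$$\E\int_s^th_r(X_r^\circ)\dd r\le C(t-s)^\delta\|h\|_{p,q,\beta}.$$
It extends to Borel $h\ge0$ by bounded pointwise limits on compact sets, followed by monotone limits. In case (2), apply it to $h^2$ with exponents $(p/2,q/2,0)$. On time intervals shorter than some $\tau(N)>0$, the expected integral of $h^2$ is then at most $1/2$, for every starting point. By Khasminskii's lemma its exponential moment on such an interval is at most $2$. The Markov property now gives (2) for $X^\circ$.

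By Girsanov's theorem, $X$ has the law of $X^\circ$ under $R\,\PP$, where $R$ is the stochastic exponential of $\int_s^t(\sigma^{-1}b^{(0)})(r,X_r^\circ)\cdot\mathrm dW_r$. Applying (2) for $X^\circ$ to multiples of $f_0$, we get $\E R^n\le C(n)$ for all $n\ge1$. The Cauchy--Schwarz inequality then gives (2) for $X$. Finally, for $\kappa>1$ close to $1$, H\"older's inequality gives
\begin{align*}
\E\int_s^th_r(X_r)\dd r&\le C\Big(\E\int_s^th_r^\kappa(X_r^\circ)\dd r\Big)^{1/\kappa}\\
&\le C\|h^\kappa\|_{p/\kappa,q/\kappa,\kappa\beta}^{1/\kappa}=C\|h\|_{p,q,\beta}.\qedhere
\end{align*}
\end{proof}

Next we estimate the linearized SDE. We write $\nn_J$ for the derivative in the direction $J$.

\begin{lem}\label{L3}
Let $\dot b$ be a smooth vector field and $\dot\sigma$ a smooth matrix field. Let
$$\mathrm dJ_r=(\nn_{J_r}b+\dot b)(r,X_r)\dd r+(\nn_{J_r}\sigma+\dot\sigma)(r,X_r)\dd W_r,\qquad J_s\in\R^d.$$
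Then for every $k\ge1$,
$$(\E|J_t|^k)^{1/k}\le C\Big[|J_s|+\int_s^t\|\dot b\|_{r,\infty}\dd r+\Big(\int_s^t\|\dot\sigma\|_{r,\infty}^2\dd r\Big)^{1/2}\Big].$$
\end{lem}

\begin{proof}
By the Markov property of $(X,J)$ and iteration, we may assume that $t-s$ is smaller than a fixed constant. By linearity, we may assume that the bracket equals $1$.

Let $u$ be the smooth $\R^d$-valued solution of $(\pp_r+L)u=-b^{(0)}$, $u_t=0$. Then $(\pp_r+L^\circ)u=-(I+\nn u)b^{(0)}$. Using \eqref{w0} on each interval $[r,t]$ with exponents $(p_0,q_0,0)$, we get
$$\|\nn u\|_\infty\le C(t-s)^\delta(1+\|\nn u\|_\infty).$$
So $\|\nn u\|_\infty\le\frac12$ when $t-s$ is small, and then $\|\nn^2u\|_{p_0,q_0,0}\le C$ by \eqref{w2}.

Put $Z_r=(I+\nn u_r(X_r))J_r$, so that $\frac12|J|\le|Z|\le\frac32|J|$. Differentiating the equation for $u$ gives
$$(\pp_r+L)\pp_iu=-\pp_ib^{(0)}-\pp_ia:\nn^2u-(\nn u)\pp_ib.$$
Also $\pp_ia:\nn^2u=(\sigma\,\pp_i\sigma^*):\nn^2u$. Hence, in It\^o's formula for $Z$, the drift terms containing $\nn b^{(0)}$ or $\nn a$ cancel, and
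\begin{align*}
\mathrm dZ={}&\big\{\nn_Jb^{(1)}+(I+\nn u)\dot b+(\sigma\dot\sigma^*):\nn^2u\big\}\dd r\\
&+\big\{(I+\nn u)(\nn_J\sigma+\dot\sigma)+(\nn_J\nn u)\sigma\big\}\dd W.
\end{align*}
Let $h=|\nn^2u|+\sum_{i=0}^lf_i$. The first brace is bounded by $C(|Z|+|\dot b|+h|\dot\sigma|)$ and the second by $C(h|Z|+|\dot\sigma|)$. By It\^o's formula, $\e^{-\Lambda_r}(1+|Z_r|^2)^k$ is therefore a supermartingale if
$$\Lambda_r:=C\int_s^r\big\{h_{r'}^2(X_{r'})+\|\dot b\|_{r',\infty}+\|\dot\sigma\|_{r',\infty}^2\big\}\dd r'$$
with $C$ large enough. Lemma \ref{L2}(2) and H\"older's inequality give $\E\e^{\Lambda_t}\le C$. Thus
\[
\E|Z_t|^k\le\big(\E[\e^{-\Lambda_t}(1+|Z_t|^2)^k]\big)^{1/2}\big(\E\e^{\Lambda_t}\big)^{1/2}\le C.\qedhere
\]
\end{proof}

The case $\dot b=0$, $\dot\sigma=0$ gives the gradient estimate.

\begin{lem}\label{L4}
For $f\in C_b^\infty(\R^d)$ and $\psi\in\mathscr A$, we have $\|\nn P_{s,t}f\|_\infty\le C\omega(t-s)[f]_\psi$.
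\end{lem}

\begin{proof}
Let $f$ be in $C_b^\infty(\R^d)$ or linear, and put $U_r=P_{r,t}f$. By It\^o's formula,
$$\Var f(X_t)=\int_s^t\E|\sigma\nn U_r|^2(X_r)\dd r.$$
Differentiating $U_s(x)=\E U_r(X_r)$ in $x$ and using Lemma \ref{L3}, we get
$$|\nn U_s(x)|^2\le C\,\E|\nn U_r|^2(X_r),\qquad r\in[s,t].$$
Since the initial time is arbitrary, the case $r=t$ shows that $\|\nn U\|_\infty\le C\|\nn f\|_\infty$. Inserting these two bounds in the formula for the variance yields
\begin{equation}\label{var}
C^{-1}(t-s)|\nn P_{s,t}f(x)|^2\le\Var f(X_t)\le C(t-s)\|\nn f\|_\infty^2.
\end{equation}
Let $X_t'$ be an independent copy of $X_t$, and let $\rho=\sqrt{t-s}$. The upper bound for linear $f$ gives $\E|X_t-X_t'|^2\le C\rho^2$. Since $\psi(r)\le\psi(\rho)(1+r/\rho)$ for all $r\ge0$,
$$\Var f(X_t)=\tfrac12\E|f(X_t)-f(X_t')|^2\le C\psi(\rho)^2[f]_\psi^2.$$
The lower bound in \eqref{var} completes the proof.
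\end{proof}

The last lemma takes the place of heat kernel estimates.

\begin{lem}\label{L5}
Let $m\in(m_*,2)$. For a smooth vector field $F$ and $g(r):=\|F\|_{r,\infty}$,
$$\Big|\E\int_s^t\dv F_r(X_r)\dd r\Big|\le C\int_s^t\frac{g(r)}{\sqrt{r-s}}\dd r+C\|g\|_{L^m(s,t)}.$$
\end{lem}

\begin{proof}
Let $w_r=\int_r^tP^\circ_{r,r'}F_{r'}\dd r'$. Taking the divergence of $(\pp_r+L^\circ)w=-F$, we obtain $(\pp_r+L)\dv w=-\dv F+Q$, where
$$Q:=b^{(0)}\cdot\nn\dv w-\sum_{n=1}^d\big(\pp_na:\nn^2w^n+\pp_nb^{(1)}\cdot\nn w^n\big).$$
By It\^o's formula,
$$\E\int_s^t\dv F_r(X_r)\dd r=\dv w_s(x)+\E\int_s^tQ_r(X_r)\dd r.$$
Lemma \ref{L4}, for $P^\circ$ and $\psi\equiv2$, gives $|\dv w_s(x)|\le C\int_s^t(r-s)^{-1/2}g(r)\dd r$. Moreover, $|Q|\le C\sum_{i=0}^lf_iG$ with $G:=|\nn w|+|\nn^2w|$.

Fix $i$, and define $\beta$ and $q$ by
$$\beta=\frac d{2p_i},\qquad\frac1q=2\beta+\frac{1-2\beta}m.$$
Then $\beta<1/q$. Since $m>m_*$, we have $1-\frac1q=(1-\frac d{p_i})(1-\frac1m)>\frac1{q_i}$. So we can choose $p<\infty$ with
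$$\frac1{p_i}+\frac1p<1,\qquad\frac d{2p}+\frac1{q_i}+\frac1q<1.$$
Lemma \ref{L2}(1) applies with the exponents $(\frac1{p_i}+\frac1p)^{-1}$, $(\frac1{q_i}+\frac1q)^{-1}$ and $\beta$. Together with H\"older's inequality, \eqref{fi} and \eqref{w2}, it gives
\begin{align*}
\E\int_s^t(f_iG)(r,X_r)\dd r&\le C\|f_i\|_{p_i,q_i,0}\|G\|_{p,q,\beta}\le C\|(r-s)^{-\beta}g\|_{L^q(s,t)}\\
&\le C\|(r-s)^{-1/2}g\|_{L^1(s,t)}^{2\beta}\,\|g\|_{L^m(s,t)}^{1-2\beta}.
\end{align*}
The last product of norms is at most the sum of the two norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Integration against couplings of $\gamma$ and $\tilde\gamma$ reduces both estimates to the case $\gamma=\delta_x$, $\tilde\gamma=\delta_y$. In (a) and (b) we assume that both pairs are regular, and that either both have $b^{(1)}=0$ or both satisfy $(H_2)$. We write $X^j,L^j,P^j_{s,t}$ for the corresponding processes, generators and semigroups.

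(a) Let $f\in C_b^\infty(\R^d)$ with $[f]_\psi\le1$, and put $U_r=P^2_{r,t}f$. It\^o's formula for $U_r(X_r^1)$ gives
$$P^1_{s,t}f(x)-P^2_{s,t}f(y)=U_s(x)-U_s(y)+\E\int_s^t(L^1-L^2)U_r(X_r^1)\dd r,$$
and
$$(L^1-L^2)U=\dv\big((a_1-a_2)\nn U\big)+\big\{b_1-b_2-\dv(a_1-a_2)\big\}\cdot\nn U.$$
By Lemma \ref{L4}, $\|\nn U_r\|_\infty\le C\omega(t-r)$. Applying Lemma \ref{L5} to $F=(a_1-a_2)\nn U$, we find that $|P^1_{s,t}f(x)-P^2_{s,t}f(y)|$ is bounded by the right side of \eqref{PS1}.

(b) For $\lambda\in[1,2]$, let $X^\lambda$ solve \eqref{SDE} with coefficients
$$(a_\lambda,b_\lambda):=(2-\lambda)(a_1,b_1)+(\lambda-1)(a_2,b_2)$$
and initial point $(2-\lambda)x+(\lambda-1)y$, all driven by the same $W$. These pairs are regular, uniformly in $\lambda$. The derivative $J=\pp_\lambda X^\lambda$ solves the equation of Lemma \ref{L3} with $J_s=y-x$, $\dot b=b_2-b_1$ and $\dot\sigma=\pp_\lambda\sqrt{2a_\lambda}$. By ellipticity, $|\dot\sigma|\le C|a_1-a_2|$. So \eqref{PS2} follows from Lemma \ref{L3} and
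$$(\E|X_t^1-X_t^2|^k)^{1/k}\le\int_1^2(\E|\pp_\lambda X_t^\lambda|^k)^{1/k}\dd\lambda.$$

(c) We pass to general coefficients. Let $\zeta_n$ be a standard mollifier on $\R^d$ at scale $1/n$. Under $(H_1)$, move $b_j^{(1)}$ into $b_j^{(0)}$. Under $(H_2)$, move the bounded function $b_j^{(1)}-b_j^{(1)}*\zeta_1$ into $b_j^{(0)}$. In both cases we now have $\|\nn^2b_j^{(1)}\|_\infty\le C$.

Take $\chi\in C_c^\infty(B(0,1);[0,1])$ equal to $1$ near $0$, and put $\chi_n=\chi(\cdot/n)$. Choose a set $S_n\subset[0,T]$ of measure at least $T-1/n$ on which the functions $r\mapsto\|\chi_nb_j^{(0)}(r,\cdot)\|_{L^1}$, $j=1,2$, are bounded. Set
$$a_j^n=a_j*\zeta_n,\qquad b_j^n=1_{S_n}(r)\,(\chi_nb_j)*\zeta_n,$$
and decompose $b_j^n$ by applying the same operation to $b_j^{(0)}$ and $b_j^{(1)}$. These pairs satisfy the assumptions of (a) and (b), with a larger $K$ independent of $n$. The three norms of differences in \eqref{PS1} and \eqref{PS2} have not increased.

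We claim that the laws of the approximating diffusions converge weakly. Drop the index $j$ and denote these diffusions by $X^n$. By Lemma \ref{L2},
$$\E\int_s^t|(b^n)^{(0)}|^2(r,X_r^n)\dd r\le C,\qquad
\E\int_s^t|h_r|(X_r^n)\dd r\le C\|h\|_{L^{p_0}_{q_0,0}}.$$
The first bound gives tightness in $C([s,t];\R^d)$, because the rest of the drift has uniform linear growth and $a^n$ is uniformly bounded. The second passes to every limit point, first for continuous $h$ and then for Borel $h$. For $\varphi\in C_c^\infty(\R^d)$, we have $L^{a^n,b^n}\varphi\to L^{a,b}\varphi$ in $L^{p_0}_{q_0,0}$. So in the martingale problems we may replace these functions, for large $n$, by one continuous function of compact support, with an arbitrarily small error. Hence every limit point solves the martingale problem for $L^{a,b}$, and uniqueness proves the claim.

Since $\W_k$ is weakly lower semicontinuous, \eqref{PS2} follows. The bound in (a) also passes to the limit, and by mollification it holds for all bounded continuous $f$ with $[f]_\psi\le1$.

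(d) If $\psi(0+)>0$, a bounded Borel $f$ with $[f]_\psi\le1$ may be discontinuous. By Lusin's theorem, there is a compact set $E$, whose complement has arbitrarily small mass under both laws, such that $f|_E$ is continuous. Put
$$f^n(z)=\|f\|_\infty\wedge\inf_{z'\in E}\big\{f(z')+\psi_n(|z-z'|)\big\},\qquad\psi_n(r):=\psi(r)\wedge nr.$$
As $\psi_n$ is nondecreasing and subadditive, $f^n$ is Lipschitz and $[f^n]_\psi\le1$. Also $|f^n|\le\|f\|_\infty$, and $f^n\to f$ on $E$. So the bound extends to $f$, which proves \eqref{PS1}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In both examples $T=1$ and $s=0$.

(1) Write $(p,q)=(p_i,q_i)$, and note that $m<2$. For small $\delta>0$ put
$$\rho=\delta^{2-2/m},\qquad\vv=\delta^{1-2/q}\rho^{-d/p},\qquad\alpha=1-\frac dp-\frac2q,\qquad t=\rho^2+\delta^2.$$
As $\delta\to0$ we have $\delta/\rho\to0$, and so $\vv\le\delta^\alpha$. The hypothesis on $m$ says that
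\begin{equation}\label{ratio}
\frac{\delta}{\rho\vv}=\delta^{\frac2q-2(1-\frac1m)(1-\frac dp)}\to0.
\end{equation}
Let $\chi$ be as in step (c) above. For $j=1,2$, set $b_j=0$ and
$$a_j(r,x)=\big\{j+\vv\chi(x/\rho)\cos(x_1/\delta)\big\}I\quad\text{for }r\in[\rho^2,t],$$
with $a_j=I$ at other times. The gradient of $a_j$ is bounded by $C\vv/\delta$ and supported in $[\rho^2,t]\times B(0,\rho)$. Its norm in $L^q([0,1];L^p(\R^d))$ is therefore at most $C\vv\delta^{-1+2/q}\rho^{d/p}=C$. The $\alpha$-H\"older seminorm of $a_j(r,\cdot)$ is at most $C\vv\delta^{-\alpha}\le C$. So $(A^{a,b})$ and $(H)$ hold uniformly in $\delta$.

Start both processes at $0$ and take $\psi\equiv2$. Since $a_2-a_1=1_{[\rho^2,t]}(r)I$ is divergence free, the right side of \eqref{PS1} is at most
$$cC\big(\delta/\rho+\delta^{2/m-1}\big)=2cC\delta/\rho.$$
By \eqref{ratio}, it suffices to bound the left side from below by a positive multiple of $\vv$.

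Let $f(x)=\cos(x_1/\delta)$. For $v\in[0,1]$ and $r=\rho^2+\delta^2v$, put $y_j(v)=\E f(X_r^j)$. Then $y_j(0)=\e^{-\rho^2/\delta^2}=o(\vv)$, and It\^o's formula gives
$$y_j'(v)=-jy_j(v)-\vv\kappa_j(v),\qquad\kappa_j(v):=\E\big[\chi(X_r^j/\rho)f^2(X_r^j)\big].$$
In $L^2(\PP)$, the vector $X_r^j$ lies within $C\vv\delta$ of
$$\xi:=\sqrt2\,W_{\rho^2}+\sqrt{2j}\,(W_r-W_{\rho^2}).$$
Replacing $X_r^j$ by $\xi$ thus changes $\kappa_j(v)$ by $O(\vv)$. The density of $\xi/\rho$ converges in $L^1$ to that of $\sqrt2\,W_1$, and $\rho/\delta\to\infty$. By the Riemann--Lebesgue lemma, $\kappa_j(v)\to\kappa:=\frac12\E\chi(\sqrt2\,W_1)>0$. Solving the equation for $y_j$, we conclude that
$$\W_\psi(P_{0,t}^{1,\delta_0},P_{0,t}^{2,\delta_0})\ge y_2(1)-y_1(1)=\vv\kappa\int_0^1(\e^{-v}-\e^{-2v})\dd v+o(\vv).$$
This proves (1).

(2) Let $M>1$, $R=M^{q_0}$ and $\phi(y)={\rm sgn}(y)1_{\{|y|\le1\}}$. For both diffusions take
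$$a=1,\qquad b^{(1)}(r,x)=x,\qquad b^{(0)}(r,x)=M\phi(x-R\e^r).$$
The support of $b^{(0)}(r,\cdot)$ meets a given ball $B(z,1)$ for a time at most $4/R$. Hence
$$\|b^{(0)}\|_{\tilde L^{p_0}_{q_0}(0,1)}\le2^{1/p_0}M(4/R)^{1/q_0}\le3,$$
and $(A^{a,b})$ holds uniformly in $M$.

If $X_0=R+y$, then $Y_r^y:=X_r-R\e^r$ solves
$$\mathrm dY_r=\{Y_r+M\phi(Y_r)\}\dd r+\sqrt2\dd W_r,\qquad Y_0=y.$$
The drift is odd, so $\E Y_r^0=0$ for all $r$. For $y\in(0,1)$, let $\tau$ be the exit time of $Y^y$ from $(0,1)$, and $\tau_0$ its hitting time of $0$. Before $\tau$ the drift is at least $M$. So $\E\tau\le1/M$, and $\exp(-MY^y_{r\wedge\tau})$ is a supermartingale, which gives $\PP(Y_\tau^y=0)\le\e^{-My}$. By the strong Markov property at $\tau_0$, and since the drift is positive before $\tau_0$,
$$\E Y_1^y=\E Y^y_{1\wedge\tau_0}\ge\E Y^y_{1\wedge\tau}\ge\PP(\tau\le1,\ Y_\tau^y=1)\ge1-M^{-1}-\e^{-My}.$$
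Take $y=M^{-1/2}$, $\gamma=\delta_{R+y}$ and $\tilde\gamma=\delta_R$. As $M\to\infty$,
$$\W_k(P_{0,1}^{1,\gamma},P_{0,1}^{2,\tilde\gamma})\ge\W_1(P_{0,1}^{1,\gamma},P_{0,1}^{2,\tilde\gamma})\ge\E Y_1^y-\E Y_1^0\ge1-o(1),$$
while $\W_k(\gamma,\tilde\gamma)=y\to0$. So \eqref{PS2} fails, and so does \eqref{PS1} with $\psi(r)=r$.\qed

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators,} Springer, 2014.

\bibitem{DK} H. Dong, D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights,} Trans. Amer. Math. Soc. 370 (2018), 5081--5130; arXiv:1603.07844.

\bibitem{FF} E. Fedrizzi, F. Flandoli, \emph{Pathwise uniqueness and continuous dependence for SDEs with non-regular drift,} Stochastics 83 (2011), 241--257.

\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, \emph{Well-posedness of the transport equation by stochastic perturbation,} Invent. Math. 180 (2010), 1--53.

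\bibitem{GL} L. Galeati, C. Ling, \emph{Stability estimates for singular SDEs and applications,} Electron. J. Probab. 28 (2023), no. 24, 1--31.

\bibitem{HWX} S. Hua, T. Wang, L. Xie, \emph{Long-time behavior of McKean--Vlasov stochastic systems with singular coefficients,} arXiv:2609.27267.

\bibitem{HRW} X. Huang, P. Ren, F.-Y. Wang, \emph{Probability distance estimates between diffusion processes and applications to singular McKean--Vlasov SDEs,} arXiv:2304.07562. Statements and numbering refer to the arXiv text.

\bibitem{KR} N. V. Krylov, M. R\"ockner, \emph{Strong solutions of stochastic equations with singular time dependent drift,} Probab. Theory Related Fields 131 (2005), 154--196.

\bibitem{Ku} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations,} Cambridge University Press, 1990.

\bibitem{MPZ} S. Menozzi, A. Pesce, X. Zhang, \emph{Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift,} J. Differential Equations 272 (2021), 330--369.

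\bibitem{Ren} P. Ren, \emph{Singular McKean--Vlasov SDEs: well-posedness, regularities and Wang's Harnack inequality,} Stochastic Process. Appl. 156 (2023), 291--311.

\bibitem{RW} P. Ren, F.-Y. Wang, \emph{Entropy estimate between diffusion processes and application to McKean--Vlasov SDEs,} preprint, 2023.

\bibitem{XXZZ} P. Xia, L. Xie, X. Zhang, G. Zhao, \emph{$L^q(L^p)$-theory of stochastic differential equations,} Stochastic Process. Appl. 130 (2020), 5188--5211.

\bibitem{ZY} C. Yuan, S.-Q. Zhang, \emph{A Zvonkin's transformation for stochastic differential equations with singular drift and related applications,} arXiv:1910.05903.

\bibitem{Zv} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift,} Math. USSR Sb. 22 (1974), 129--149.

\end{thebibliography}

\end{document}
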